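# Compactly supported eigenfunctions of Finsler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that unique continuation and Courant's nodal domain theorem fail for the Finsler-Laplacian of smooth reversible metrics. Every closed manifold of dimension at least three carries such a metric, with uniformity constant arbitrarily close to $1$, whose $k$-th min-max eigenvalue has an eigenfunction supported in a prescribed open set and having $2k-2$ nodal domains. The measure may be the Busemann-Hausdorff or the Holmes-Thompson measure, and the result holds for all faithful dimension pairs at once. The number $2k-2$ is optimal, and on surfaces both classical theorems remain true. Unique continuation also fails for the Laplacian of a fixed Minkowski norm with a small smooth potential. As an application, we obtain periodic Finsler metrics with localized eigenfunctions.

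## 1. Introduction

Two theorems are basic to the study of eigenfunctions on a Riemannian manifold. By Aronszajn [3], an eigenfunction cannot vanish on an open set. By Courant, a $k$-th eigenfunction has at most $k$ nodal domains. We ask whether they extend to Finsler geometry.

Let $(M,F,d\mathfrak m)$ be a Finsler metric measure manifold (FMMM), that is, a connected manifold with a smooth reversible Finsler metric and a smooth measure. When $M$ is closed, the solutions of
$$-\Delta u=\lambda u \tag{1.1}$$
are the critical points of
$$E(u)=\frac{\int_M F^{*2}(du)\,d\mathfrak m}{\int_M u^2\,d\mathfrak m}.$$
Kristály, Shen, Yuan and Zhao [10] associated to each *faithful dimension pair* a sequence of eigenvalues $0=\lambda_1<\lambda_2\le\dots\nearrow\infty$. The Lusternik-Schnirelmann category, the Krasnoselskii genus and the essential dimension all give such pairs. They showed that these eigenvalues satisfy estimates of Cheng, Gromov and Buser type.

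For the eigenfunctions, the difficulty is that (1.1) is a linear equation whose coefficients $g^{*ij}(x,du)$ are in general discontinuous at the critical points of $u$. Linear equations with Hölder coefficients can violate unique continuation, as shown by Pliś [14], Miller [13], Mandache [11] and Filonov [6]. Those examples do not decide the question, because here the coefficients come from a smooth metric and from the solution itself. The same difficulty occurs for the $p$-Laplacian; see Bobkov [4] for the open problem and Mercuri [12] for recent positive results.

Our main result answers both questions in the negative. Here $\Lambda_F\ge1$ is the uniformity constant, which equals $1$ exactly for Riemannian metrics.

**Theorem 1.1.** *Let $M$ be a closed connected manifold of dimension $n\ge3$, let $U\subset M$ be open and nonempty, and let $k\ge2$ and $\Lambda>1$. There is a smooth reversible Finsler metric $F$, Riemannian outside $U$ and with $\Lambda_F<\Lambda$, such that $(M,F,d\mathfrak m_{BH})$ has an eigenfunction $u$ of eigenvalue $1$ with the following properties:*

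1. *the support of $u$ is a compact subset of $U$;*
2. *for every faithful dimension pair, $\lambda_{k-1}<\lambda_k=\dots=\lambda_{2k-2}=1$;*
3. *$u$ has exactly $2k-2$ nodal domains.*

*The same statement holds for the Holmes-Thompson measure $d\mathfrak m_{HT}$.*

Thus even an eigenfunction of the first positive eigenvalue can vanish outside a ball, and Courant's bound fails for every $k\ge3$. The next result shows that the number of nodal domains and the range of dimensions are both optimal.

**Theorem 1.2.** *Let $(M,F,d\mathfrak m)$ be a closed FMMM of dimension $n\ge2$. Fix any dimension pair, and let $u$ be an eigenfunction of $\lambda_k$, where $k\ge2$. Then $u$ has at most $2k-2$ nodal domains. If $n=2$, then $u$ vanishes on no nonempty open set and has at most $k$ nodal domains.*

The bound $2k-2$ is due to Alessandrini [1] for linear operators with Hölder coefficients, and to Drábek and Robinson [5] for the $p$-Laplacian. Theorem 1.2 adapts their arguments.

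The failure of unique continuation is local, and it already occurs in flat spaces.

**Theorem 1.3.** *For $n\ge3$ there are reversible Minkowski norms $F_0$ on $\mathbb R^n$, arbitrarily $C^\infty$-close to the Euclidean norm, with the following properties.*

1. *For some smooth potential $V$, the equation $\Delta u+Vu=0$ on $(\mathbb R^n,F_0,dx)$ has a nonzero $C^1$ solution that vanishes on a half-space.*
2. *Some smooth reversible metric $F$, with the same Busemann-Hausdorff (or Holmes-Thompson) measure as $F_0$, has a nonzero harmonic function that vanishes on a half-space.*

*For any given $m$, both $V$ and $F^{*2}-F_0^{*2}$ can be made uniformly small in $C^m$.*

We do not know whether one can take $V=0$ in the first statement.

The overall scheme is that of Pliś and Miller, reviewed by Krymskii, Logunov and Pagano [9]. A decaying wave is passed to higher and higher frequencies, and the errors are absorbed by changing the coefficients. In the linear theory, raising the frequency costs a change of coefficients too large for them to remain Lipschitz. Our new ingredient is a *constant* Minkowski norm that raises the frequency by itself. For this norm, a wave is overtaken by a wave of slightly higher frequency whose direction is turned by $60^\circ$. The takeover is exponential, so the remaining errors are smaller than every power of the frequency.

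Section 2 collects the background, and Section 3 proves Theorem 1.2. Section 4 constructs the norm and proves Theorem 1.3. Section 5 proves Theorem 1.1, and Section 6 gives two applications. The Appendix contains the explicit computation behind the choice of the norm.

## 2. Preliminaries

### 2.1. Lagrangians and measures

In coordinates write $d\mathfrak m=\rho\,dx$, and call $H=\rho F^{*2}$ the *Lagrangian*. Equation (1.1) becomes
$$\operatorname{div}\big(\tfrac12D_zH(x,\nabla u)\big)+\lambda\rho u=0,$$
always understood weakly. Conversely, let $\rho>0$ be smooth, and let $H$ be even and $2$-homogeneous in $z$, and smooth with positive definite $z$-Hessian for $z\ne0$. Then $(H,\rho)$ defines an FMMM.

Solutions are of class $C^{1,\alpha}$ [7]. For $x$-independent $H$, the De Giorgi-Nash theorem applied to difference quotients bounds their interior $C^{1,\alpha}$ norm by their $H^1$ norm. Schauder estimates give all higher bounds where $\nabla u$ stays away from zero [8].

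Fix one of the measures $d\mathfrak m_{BH}$, $d\mathfrak m_{HT}$, and call it *canonical*. Let $\mathfrak v(H)$ be its density for the norm whose dual is $\sqrt H$. Then $\mathfrak v$ is rotation invariant and smooth on smooth families. It has negative derivative in the direction of any nonzero nonnegative quadratic form. Moreover $\mathfrak v(sH)=s^{-n/2}\mathfrak v(H)$, and $\mathfrak v(H)=(\det H)^{-1/2}$ for quadratic $H$. Consequently $d\mathfrak m$ is a constant multiple of the canonical measure of $F$ exactly when
$$\mathfrak v(H)\,\rho^{\,n/2-1}\ \text{ is constant.}\tag{2.1}$$
A constant factor in the measure changes neither $E$ nor $\Delta$.

### 2.2. Dimension pairs

Let $M$ be closed and $\mathcal S=\{u\in H^1(M):\|u\|_{L^2}=1\}$. The spheres belonging to different measures are identified by radial projection.

A *dimension pair* [10, Definition 3.1] consists of a family $\mathscr C$ of subsets of $\mathcal S$ and a monotone function $\mathtt{dim}$ on it. Both are invariant under odd homeomorphisms of $\mathcal S$. For each $k$-dimensional subspace $\mathcal Y$, we have $\mathcal Y\cap\mathcal S\in\mathscr C$ and $\mathtt{dim}(\mathcal Y\cap\mathcal S)\ge k$. The eigenvalues of the pair are
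$$\lambda_k=\inf_{A\in\mathscr C,\ \mathtt{dim}A\ge k}\ \sup_A E .$$
The pair is *faithful* if, for every Riemannian metric, these are the usual Laplace eigenvalues.

**Lemma 2.1.** *Suppose that $E\equiv\lambda$ on $\mathcal Y\setminus\{0\}$, where $\dim\mathcal Y=k$. Then $\lambda_k\le\lambda$. The inequality is strict if $\mathcal Y$ contains no eigenfunction.*

*Proof.* The first claim follows from the definition. In the second case the compact set $\mathcal Y\cap\mathcal S$ misses a neighborhood of the compact set of normalized eigenfunctions of $\lambda$. The Homotopy Lemma [10, Lemma 2.12] then gives an odd homeomorphism that maps $\mathcal Y\cap\mathcal S$ into $\{E<\lambda-\epsilon_0\}$ for some $\epsilon_0>0$. ∎

**Lemma 2.2.** *Suppose that $E\ge\lambda$ on $\mathcal Z\setminus\{0\}$, where $\mathcal Z\subset H^1(M)$ is a closed subspace of codimension $m$. Then $\lambda_{m+1}\ge\lambda$ for every faithful dimension pair.*

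*Proof.* Let $\Pi$ be a bounded projection with kernel $\mathcal Z$, and let $\lambda'<\lambda$. The set $K=\{u\in\mathcal S:E(u)\le\lambda'\}$ is weakly compact and misses $\mathcal Z$. Hence $\|\Pi u\|\ge c>0$ on $K$.

Choose a Riemannian metric $g$ with $\lambda^g_m<\lambda^g_{m+1}$; a generic metric will do [15]. Let $J$ be an isomorphism from the range of $\Pi$ onto the span of the first $m$ eigenfunctions of $g$. Let $J'$ be an isomorphism from $\mathcal Z$ onto a closed complement of that span. For $s>0$, the map $L_s=J\Pi+sJ'(1-\Pi)$ induces an odd homeomorphism of $\mathcal S$. As $s\to0$, the Rayleigh quotient of $g$ on $L_sK$ is at most $\lambda_m^g+o(1)$.

By faithfulness, every member of $\mathscr C$ contained in $K$ therefore has $\mathtt{dim}\le m$. So $\lambda_{m+1}\ge\lambda'$. ∎

## 3. Upper bounds for the number of nodal domains

*Proof of Theorem 1.2.* Put $\lambda=\lambda_k$. If $\lambda=0$, then $u$ is constant, so we assume $\lambda>0$. Then $u$ changes sign.

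For a nodal domain $\Omega$, the function $u_\Omega=u\mathbf 1_\Omega$ is Lipschitz. Testing (1.1) with it gives $E(u_\Omega)=\lambda$. By reversibility, $E\equiv\lambda$ on the span of these functions. Lemma 2.1 shows that
$$\text{the span of any $k$ of the functions $u_\Omega$ contains an eigenfunction.}\tag{3.1}$$

**Step 1.** We claim that each $\Omega$ has a boundary point at which $du\neq0$. Say $u>0$ in $\Omega$, and take a coordinate ball $\{|x|<r\}\subset\Omega$ that touches $\partial\Omega$ at $p$. For large $\alpha$, the function $\psi=e^{-\alpha|x|^2}-e^{-\alpha r^2}$ satisfies
$$\Delta\psi=g^{*ij}(x,d\psi)\psi_{ij}+O(|d\psi|)\ge0\quad\text{on } r/2\le|x|\le r .$$
Also $\Delta u\le0$ there, and $u\ge\delta\psi$ on the boundary of this annulus for small $\delta>0$. Test with $(\delta\psi-u)_+$ and use the strict convexity of $F^{*2}$. This gives $u\ge\delta\psi$ throughout the annulus, so $du(p)\ne0$.

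**Step 2.** Join two nodal domains by an edge if they share a boundary point with $du\ne0$. By Step 1 and the implicit function theorem, this graph has no isolated vertex. If $\sum c_\Omega u_\Omega$ is $C^1$, then $c_\Omega$ is constant on each component of the graph.

Delete one vertex from each component. At least half of the vertices remain, and the corresponding functions span a space with no nonzero $C^1$ element. By (3.1), at most $k-1$ vertices remain. Hence there are at most $2k-2$ nodal domains.

**Step 3.** An eigenfunction solves $\partial_i(\rho\,g^{*ij}(x,du)\partial_ju)+\lambda\rho u=0$. This is a linear uniformly elliptic equation with bounded measurable coefficients. In dimension two such equations have the unique continuation property [2]. If $u$ had more than $k$ nodal domains, (3.1) would give an eigenfunction vanishing on one of them, which is impossible. ∎

## 4. Transfer to higher frequencies

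### 4.1. The norm

Write points of $\mathbb R^3$ as $(x,t)$ and covectors as $(\xi,\tau)$, with $x,\xi\in\mathbb R^2$. Put $e_j=(\cos\frac{j\pi}3,\sin\frac{j\pi}3)$, and let $G$ be the symmetry group of the hexagon $\{e_j\}$.

Call $\nu\in C_c^\infty(\mathbb R^2)$ *admissible* if $\nu(gw)=\det g\cdot\nu(w)$ for all $g\in G$. Such a function annihilates polynomials of degree at most two, since their averages over the rotations in $G$ are radial. Define
$$h(\xi,\tau)=\int_{\mathbb R^2}f(w\cdot\xi+\tau)\,\nu(w)\,dw,\qquad f(s)=s^2\log|s|-\tfrac32s^2 .\tag{4.1}$$
Then $h$ is even and $2$-homogeneous, and $h(g\xi,\tau)=\det g\cdot h(\xi,\tau)$. In particular $h$ vanishes on each plane $\mathbb Re_j\times\mathbb R$.

The function $h$ is smooth away from $0$. Where $\xi\neq0$, a change of variables moves all derivatives onto $\nu$. Near a point $(0,\tau)$ with $\tau\ne0$, the argument of $f$ does not vanish on $\operatorname{supp}\nu$. It follows that $Dh$ is globally Lipschitz.

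For $z=(\xi,\tau,\eta)\in\mathbb R^n$ set
$$H_\varepsilon(z)=|z|^2+\varepsilon\tilde h(z),\qquad \tilde h(z)=h(\xi,\tau)\,\chi(|\eta|^2/|z|^2),$$
where the smooth cutoff $\chi$ equals $1$ near $0$ and $0$ near $1$. For small $\varepsilon$ this is the Lagrangian of a reversible Minkowski norm. The solutions in this section depend only on $(x,t)$. We consider
$$\mathcal Nu:=\operatorname{div}\big(\tfrac12DH(\nabla u)\big)+\kappa u=0,\tag{4.2}$$
with $H=H_\varepsilon$ unless stated otherwise.

Let $k\in\mathbb Re_j$ and $\mu^2=|k|^2-\kappa$. The *wave* $P=e^{-\mu t}\cos(k\cdot x)$ solves (4.2) exactly. Indeed, $Dh(\nabla P)$ is orthogonal to the plane $\mathbb Re_j\times\mathbb R$ and is constant in the orthogonal direction, so
$$\operatorname{div}Dh(\nabla P)=0.\tag{4.3}$$

Two waves, however, interact. Let $X=e_0\cdot x$ and $Y=e_1\cdot x$, and let $\langle\cdot\rangle$ denote the mean over $(X,Y)\in(\mathbb R/2\pi\mathbb Z)^2$. For $u=e^{-t}(a\cos X+b\cos Y)$ with $a,b>0$, define
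$$g_X=e^t\langle\cos X\,\operatorname{div}Dh(\nabla u)\rangle,\qquad g_Y=e^t\langle\cos Y\,\operatorname{div}Dh(\nabla u)\rangle,$$
$$\Gamma(b/a)=\frac12\Big(\frac{g_Y}b-\frac{g_X}a\Big).$$

**Proposition 4.1.** *There are an admissible $\nu$ and a number $d>0$ such that $\Gamma\ge4d$ on $(0,\infty)$.*

The proof is in the Appendix. We fix this $\nu$ from now on.

### 4.2. One wave overtakes another

Let $1\le r\le1+2d\varepsilon$ and $0\le\kappa\le\varepsilon^2$. Now put $X=e_0\cdot x$ and $Y=re_1\cdot x$, and let $\mathbb T_r$ be the torus on which these are the angular coordinates. Set
$$P=e^{-\mu t}\cos X,\quad P'=e^{-\mu't}\cos Y,\qquad \mu=\sqrt{1-\kappa},\quad\mu'=\sqrt{r^2-\kappa}.$$
Call a function *symmetric* if it is even in $x$ and changes sign under $(X,Y)\mapsto(X+\pi,Y+\pi)$. Write $\|\cdot\|$ for the norm of $H^1(\mathbb T_r\times(0,\infty))$.

**Proposition 4.2.** *Let $\varepsilon>0$ be small and put $\sigma=d\varepsilon/2$. For every $\ell\in\mathbb N$ there are a symmetric solution $u$ of (4.2) on $\mathbb T_r\times(0,\infty)$ and a number $0<b\le e^{-\ell/2}$ such that*
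$$\|u\|\le C,\qquad\|u-P\|\le Ce^{-\sigma\ell},\qquad\|u(\cdot,\ell+\cdot)-bP'\|\le Cbe^{-\sigma\ell}.$$
*The constant $C$ does not depend on $\ell$, $r$ or $\kappa$.*

*Proof.* Symmetric functions involve only the modes $\cos(iX+jY)$ with $i+j$ odd. Apart from $\cos X$ and $\cos Y$, these satisfy $i^2+ij+j^2\ge3$. Under the linear equation ($H=|z|^2$) they therefore decay at a rate at least $3/2$.

The functional $\int(H_\varepsilon(\nabla u)-\kappa u^2)$ is invariant under both symmetries. It is coercive and strictly convex on symmetric functions. Hence each symmetric boundary value in $H^{1/2}$ has a unique symmetric $H^1$ extension solving (4.2).

**Step 1: an invariant cone.** Consider boundary values
$$a\cos X+b\cos Y+w,\qquad a,b>0,\qquad |w|\le K\varepsilon m,\qquad m=\min(a,b).\tag{4.4}$$
Here $w$ contains the remaining modes, $|w|$ is its Fourier $H^{1/2}$ norm, and $K\varepsilon\le1$. Let $u$ be the corresponding solution of (4.2), and let $u^0$ be the solution of the linear equation with the same boundary value. Put $u^*=aP+bP'$, and let $P^*$ be the term of $u^*$ with the larger coefficient. Then $\|u^0-u^*\|\le C|w|$ and $\|u^0-P^*\|\le Cm$.

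By (4.3), the function $v=u-u^0\in H^1_0$ satisfies
$$-(\Delta_{\mathbb R^3}+\kappa)v=\tfrac\varepsilon2\operatorname{div}\big(Dh(\nabla u)-Dh(\nabla P^*)\big).$$
Hence $\|v\|\le C\varepsilon\|u-P^*\|\le C\varepsilon(\|v\|+m)$. For small $\varepsilon$ this gives
$$\|v\|\le C\varepsilon m,\qquad\|u-P^*\|\le Cm,\qquad\|u-u^*\|\le C(1+K)\varepsilon m,\tag{4.5}$$
with $C$ independent of $K$.

Write $u(\cdot,1)=a_1\cos X+b_1\cos Y+w_1$. Then
$$a_1=e^{-\mu}a+O(\varepsilon m),\qquad b_1=e^{-\mu'}b+O(\varepsilon m),\qquad |w_1|\le e^{-3/2}|w|+C\varepsilon m .$$
For small $\varepsilon$, both $a_1/a$ and $b_1/b$ lie in $[e^{-5/4},e^{-1/2}]$. Fix $K$ with $e^{-3/2}K+C\le e^{-5/4}K$. Then $u(\cdot,1)$ again has the form (4.4).

**Step 2: the drift.** Let $\mathcal G(t)$ be the Dirichlet Green function of $-\partial_t^2+\mu'^2$ on $(0,\infty)$ with pole at $1$. Testing the equation for $v$ with $\mathcal G\cos Y$ gives
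$$b_1-e^{-\mu'}b=-\varepsilon\int_0^\infty\big\langle Dh(\nabla u)\cdot\nabla(\mathcal G\cos Y)\big\rangle\,dt .$$
By (4.5), replacing $u$ by $u^*$ causes an error $O(\varepsilon^2m)$.

After this replacement the integrand is $\mathcal G\Theta_1+\mathcal G'\Theta_2$. Each $\Theta_i$ is a continuous function of $r$, $\kappa$ and the amplitudes $(ae^{-\mu t},be^{-\mu't})$, and is $1$-homogeneous in the amplitudes. It vanishes when the second amplitude is zero. It is also smooth near such points, because $\nabla P$ never vanishes. So the quotient of $\Theta_i$ by the second amplitude extends continuously to all amplitude ratios in $[0,\infty]$.

We may therefore divide by $b$ and let $\varepsilon\to0$, uniformly in $b/a$, $r$ and $\kappa$. In the limit $\int_0^\infty\mathcal Ge^{-t}dt=1/(2e)$, and we obtain
$$b_1=e^{-\mu'}b\Big(1+\frac{\varepsilon g_Y}{2b}+o(\varepsilon)\Big).$$
The same argument applies to $a_1$. Since $\mu'-\mu\le2d\varepsilon+o(\varepsilon)$, Proposition 4.1 gives
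$$\log\frac{b_1}{a_1}-\log\frac ba=\mu-\mu'+\varepsilon\Gamma(b/a)+o(\varepsilon)\ge d\varepsilon .$$

**Step 3.** Take the boundary value $\cos X+e^{-\sigma\ell}\cos Y$. By uniqueness, Steps 1 and 2 can be applied at $t=0,1,2,\dots$ in turn. They give $b_\ell/a_\ell\ge e^{\sigma\ell}$ and $b_\ell\le e^{-\ell/2}$. The middle estimate in (4.5), at times $0$ and $\ell$, proves the proposition with $b=b_\ell$. ∎

### 4.3. Removing the small tails

**Lemma 4.3.** *Let $H$ be $H_\varepsilon$ or a constant positive definite quadratic form. Let $P=e^{-\mu t}\cos(k\cdot x)$, with $\mu>0$ and $k\ne0$, and $u$ be solutions of (4.2) on $\mathbb T^2\times(0,3)$, where $\mathbb T^2$ is a flat torus. Suppose that some translation of $\mathbb T^2$ changes the sign of both, and that $\delta=\|u-P\|_{H^1}$ is small.*

*Then there is a function $\tilde u$, equal to $P$ for $t\le1$ and to $u$ for $t\ge2$, and bounded in $C^1$ in between, for which either of the following can be arranged:*

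1. *$\tilde u$ solves (4.2) with Lagrangian $H+R$, where $R$ is a smooth field of quadratic forms on $\mathbb R^n$ with $\mathfrak v(H+R)=\mathfrak v(H)$;*
2. *$\mathcal N\tilde u+V\tilde u=0$ for a smooth function $V$.*

*Both $R$ and $V$ are supported in $1\le t\le2$ and have $C^m$ norm at most $C_m\delta^{1/2}$ for every $m$. The two ends of the slab may be interchanged. The constants are uniform when the torus, $P$ and $\kappa$ vary in a compact family.*

*Proof.* The $C^{1,\alpha}$ estimate and interpolation show that $u$ is $C^1$-close to $P$ on interior slabs. So $\nabla u$ stays away from zero there, and all derivatives of $u$ are bounded. Interpolating again gives $\|u-P\|_{C^m}\le C_m\delta^{1/2}$ on $1\le t\le2$.

Put $u_1=P+\chi_0(t)(u-P)$, where $\chi_0$ passes from $0$ to $1$ inside $(1,2)$. The residual $\varphi=\mathcal Nu_1$ is supported in this slab and is $O(\delta^{1/2})$ in every $C^m$. It changes sign under the given translation, so it has mean zero on each slice.

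For the first alternative, take $\tilde u=u_1$. Put $p=\nabla u_1$, and let $Z=-\nabla_x\Delta_x^{-1}\varphi$ be computed on each slice. Define
$$R=\frac{Z\otimes p+p\otimes Z}{|p|^2}-\frac{Z\cdot p}{|p|^4}\,p\otimes p+s\Big(I-\frac{p\otimes p}{|p|^2}\Big).$$
For any function $s$ we have $Rp=Z$, which cancels the residual. The implicit function theorem determines $s$, as a smooth function of $(Z,p)$ vanishing at $Z=0$, so that $\mathfrak v(H+R)=\mathfrak v(H)$.

For the second alternative, take $\tilde u=u_1+cu_1^2$ with $c=-\varphi/(2H(p))$. It has the same zero set as $u_1$, and on this set $\mathcal N\tilde u=\varphi+2cH(p)=0$. Since $|\nabla\tilde u|$ is bounded below, $V=-\mathcal N\tilde u/\tilde u$ is smooth. Its $C^m$ norm is controlled by the $C^{m+1}$ norm of $\mathcal N\tilde u$. ∎

### 4.4. The cascade

Fix a small $\varepsilon$. Let $\mathbb T$ be the product of a flat $\mathbb T^{n-3}$ with the two-torus whose frequency lattice is $\mathbb Ze_0+\mathbb Ze_1$. Choose integers
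$$N_0\ge\frac1\varepsilon+\frac1{d\varepsilon},\qquad N_{j+1}=\lceil(1+d\varepsilon)N_j\rceil\le(1+2d\varepsilon)N_j .$$
For a large integer $\ell_0$, put
$$\ell_j=\ell_0+j^2,\qquad t_j=\sum_{i<j}\frac{\ell_i+3}{N_i},\qquad T=\lim_{j\to\infty} t_j<\infty .$$

**Proposition 4.4.** *For each $\kappa\in[0,1]$ there is $u\in C^1(\mathbb T\times\mathbb R)$ with*
$$u=P_0:=e^{-t\sqrt{N_0^2-\kappa}}\cos(N_0e_0\cdot x)\ \text{ for }t\le0,\qquad u=0\ \text{ for }t\ge T,$$
*that satisfies the first alternative of Lemma 4.3 with $H=H_\varepsilon$. There is also such a function for the second alternative. The smooth corrections $R$ and $V$ are supported in $0\le t\le T$. As $\ell_0\to\infty$ they tend to zero in every $C^m$, uniformly in $\kappa$.*

*Proof.* Apply Proposition 4.2 with $r=N_{j+1}/N_j$, $\ell=\ell_j$, and $\kappa/N_j^2$ in place of $\kappa$. Then apply Lemma 4.3 on the slabs $(0,3)$ and $(\ell_j,\ell_j+3)$. We obtain a function, bounded in $C^1$ on $0\le t\le\ell_j+3$, that equals $P$ for $t\le1$ and $be^{\mu'\ell_j}P'$ for $t\ge\ell_j+2$.

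Rotate this function by $j\pi/3$, which preserves $H_\varepsilon$. Shrink it by the factor $N_j$ and place it in the layer $t_j\le t\le t_{j+1}$. It is now defined on $\mathbb T$, and it passes from the wave of frequency $N_je_j$ to the wave of frequency $N_{j+1}e_{j+1}$.

Multiplying by constants $c_j$, with $c_0=1$ and $0<c_{j+1}\le e^{-\ell_j/2}c_j$, makes consecutive layers agree near their common boundary. On the $j$-th layer,
$$\|u\|_{C^1}\le CN_jc_j,\qquad\|R\|_{C^m},\ \|V\|_{C^m}\le C_mN_j^{m+2}e^{-\sigma\ell_j/2}.$$
Since $N_j$ grows only geometrically, these bounds tend to zero as $j\to\infty$. So the corrections extend smoothly by zero across $t=T$, and $u$ extends by zero as a $C^1$ function. The flux is continuous and vanishes on $t=T$, so the weak equation holds across this hypersurface. ∎

*Proof of Theorem 1.3.* Take $F_0^{*2}=H_\varepsilon$ and $\kappa=0$, and lift Proposition 4.4 to $\mathbb R^n$. For the second statement take $F^{*2}=H_\varepsilon+R$. ∎

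## 5. Eigenfunctions with compact support

We build an FMMM diffeomorphic to $D^2\times\mathbb T^{n-2}$, called a *well*. It will carry an eigenfunction of eigenvalue $1$ that vanishes near the boundary. The well consists of a cap, a neck and a collar, and depends on two small parameters $\delta$ and $\rho_0$.

### 5.1. The collar

On the collar the density is the constant $\rho_0\in(0,1]$, so the equation is (4.2) with $\kappa=\rho_0$. For $0\le s\le1$ put
$$H^s=|z|^2+s\varepsilon\tilde h+\omega(s)\xi_2^2 .$$
The smooth function $\omega=O(\varepsilon)$ is chosen so that $\mathfrak v(H^s)=\mathfrak v(H_\varepsilon)$. Then $H^1=H_\varepsilon$, and $H^0$ is quadratic. By the argument for (4.3), the wave $P_0$ solves the equation with Lagrangian $H^{s(t)}$ for any smooth function $s(t)$.

The frequency $N_0e_0$ is not primitive, so we precede the cascade by one linear step. The lattice vector $k_*=2N_0e_0+e_1$ is primitive. Put
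$$\theta=k_*\cdot x,\qquad\beta_*=H^0(k_*),\qquad\mu_*=\sqrt{\beta_*-\rho_0},\qquad P_*=e^{-\mu_*t}\cos\theta .$$
The function $P_*+e^{-L}P_0$ solves the linear equation with Lagrangian $H^0$. The decay rate of $P_*$ exceeds that of $P_0$ by at least $1$. Hence the first term dominates by a factor $e^L$ at $t=0$, and the second does so at $t=2L$.

Both terms change sign under translation by the point $x_0$ with $e_0\cdot x_0=\pi/N_0$ and $e_1\cdot x_0=\pi$. For large $L$, two applications of Lemma 4.3 therefore give a solution passing from $P_*$ to a multiple of $P_0$.

Next deform $H^0$ to $H^1$ along $P_0$, and run the cascade of Proposition 4.4. Once the solution has vanished, deform $H^1$ back to $H^0$. The result is a collar $\mathbb T\times[0,T']$ with these properties:

- $T'$ does not depend on $\rho_0$, and the Lagrangian equals $H^0$ near both ends;
- $\mathfrak v$ is constant, and the $z$-Hessian of the Lagrangian is $2I+O(\varepsilon)$, provided $L$ and $\ell_0$ are large;
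- there is a solution equal to $P_*$ near $t=0$ and to $0$ near $t=T'$.

We now fix $\varepsilon,N_0,L,\ell_0$, independently of $\rho_0$, so that the Hessian is at least $I$ and the uniformity constant is less than $\Lambda$.

### 5.2. The cap and the neck

Complete $\theta$ to angular coordinates $(\theta,y)$ on $\mathbb T$, with $y\in\mathbb T^{n-2}$ and dual variables $(\zeta,\zeta')$. We ignore the constant Jacobian. Completing the square gives
$$H^0=\tau^2+\beta_*(\zeta+c\cdot\zeta')^2+\gamma_*(\zeta'),$$
where $\gamma_*$ is positive definite.

We attach $\mathbb T\times(-\infty,S]$ to the end $t=0$ of the collar. Its last coordinate is $s$, with dual variable $\tau$. The part $0\le s\le S$ is the *neck*. The part $s\le0$ is completed to the *cap* $\Sigma=S^2_+\times\mathbb T^{n-2}$, using the round metric $\operatorname{sech}^2s\,(ds^2+d\theta^2)$ on the hemisphere $S^2_+$. Let $x_1=\operatorname{sech}s\cos\theta$ and $x_2=\operatorname{sech}s\sin\theta$.

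Choose a vector field $W\not\equiv0$ on $S^2_+$ that is a multiple of the rotation field about the $x_1$-axis and is supported away from the equator and the pole. Then $Wx_1=0$ and $Wx_2\not\equiv0$.

Let $\delta<1/2$, and let $\chi_1(s)\in[0,1]$ be a smooth cutoff equal to $1$ for $s\le\delta/2$ and to $0$ for $s\ge\delta$. Put
$$\rho=2\chi_1\operatorname{sech}^2s+(1-\chi_1)\rho_0 .$$
For $s\le\delta$, define $\mu$ by $\mu(0)=0$ and $\mu'=\chi_1\operatorname{sech}^2s$. Continue it smoothly so that $0\le\mu'\le\mu^2/2$ and $\mu=\mu_*$ near $S$. The length $S$ can be chosen to depend on $\delta$ but not on $\rho_0$.

Put $\beta=\mu^2-\mu'+\rho$. Then $\beta=1$ on the cap and $\beta=\beta_*$ near $S$. Moreover $c(\delta)\le\beta\le\beta_*+2$, where $c(\delta)>0$ does not depend on $\rho_0$.

Let $\chi_2(s)$ pass from $0$ to $1$ inside $(\delta,S)$. We use the Riemannian Lagrangian
$$H=\tau^2+\beta(\zeta+\chi_2c\cdot\zeta')^2+\langle W,z\rangle^2+\gamma\,\gamma_*(\zeta'),\qquad\gamma=\frac\rho{\rho_0}\Big(\frac{\beta_*}{\beta(1+|W|^2)}\Big)^{\frac1{n-2}},$$
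where $|W|$ is measured by $ds^2+d\theta^2$. The factor $\gamma$ is chosen so that (2.1) holds with the same constant as on the collar. Near the pole the structure is a Riemannian product, hence smooth. Near $s=S$ it agrees with the collar.

The function
$$u=\exp\Big(-\int_0^s\mu\Big)\cos\theta$$
solves the equation with eigenvalue $1$, by the definition of $\beta$ and because $Wu=0$. It equals $x_1$ on the cap and a multiple of $P_*$ near $s=S$. So it continues through the collar, and the well is complete.

### 5.3. The position of the eigenvalue

*Proof of Theorem 1.1.* Put $m=k-1$. The manifold $D^2\times\mathbb T^{n-2}$ embeds in $\mathbb R^n$, so we can place $m$ disjoint wells in $U$.

On the rest of $M$, choose a Riemannian metric $g_1$, independent of $\rho_0$, that continues the flat metrics dual to $H^0$ at the ends of the collars. There we take $F=\sqrt{\rho_0g_1}$, and let $d\mathfrak m$ be the fixed multiple of $\rho_0\,d\mathrm{vol}_{g_1}$ that matches the collars. By (2.1), $d\mathfrak m$ is a constant multiple of the canonical measure on all of $M$. The wells give eigenfunctions $u_1,\dots,u_m$ of eigenvalue $1$ with disjoint compact supports in $U$.

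**Step 1: a quadratic lower bound.** Let $H_-$ be $\frac12|z|^2$ on the collars and the Riemannian Lagrangian $H$ elsewhere. Put
$$J(w)=\int_M\big(F^{*2}(dw)-w^2\big)\,d\mathfrak m,\qquad Q(w)=\int_MH_-(dw)-\int_Mw^2\,d\mathfrak m .$$
By reversibility and disjointness of the supports, each $v\in\operatorname{span}\{u_i\}$ satisfies $J(v)=0$ and $DJ(v)=0$. The Hessian bound on the Lagrangian therefore gives
$$J(v+w)\ge Q(w)\qquad\text{for all }w\in H^1(M).\tag{5.1}$$

**Step 2: positivity of $Q$.** We claim that, for suitable $\delta$ and $\rho_0$,
$$Q(w)\ge0\quad\text{whenever}\quad\int_{\Sigma_i}w=\int_{\Sigma_i}wx_1=0\ \text{ on every cap }\Sigma_i .\tag{5.2}$$
Integrals over the caps are taken with respect to the product of the round measure and $dy$.

On a cap, $\gamma\cosh^2s\to\infty$ uniformly as $\rho_0\to0$. Fix $\gamma_1$ so large that the form $\gamma_1\gamma_*$ has first positive eigenvalue greater than $2$ on $\mathbb T^{n-2}$. For small $\rho_0$, the contribution of the cap to $Q$ is at least
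$$\int_\Sigma\big(|\nabla_{S^2}w|^2+\gamma_1\gamma_*(d_yw)-2w^2\big)+\int_\Sigma\cosh^2s\,(Ww)^2 .$$
The Neumann eigenfunctions of this product with eigenvalue at most $2$ are spanned by $1,x_1,x_2$. Under the constraints in (5.2), the first integral is thus nonnegative and vanishes only on multiples of $x_2$. The second integral is positive on $x_2$. By Rellich's theorem their sum is at least $\eta\|w\|^2_{H^1(\Sigma)}$, where $\eta>0$ does not depend on $\delta$ or $\rho_0$.

On the layer $0<s<\delta$ we have $\rho\le2$. The trace inequality gives
$$\int\rho w^2\le4\delta\int_{s=0}w^2+4\delta^2\int w_s^2\le\frac\eta2\|w\|^2_{H^1(\Sigma)}+\frac12\int w_s^2$$
once $\delta$ is small. Fix such a $\delta$.

Outside the caps and these layers, the density is $O(\rho_0)$. Outside the caps, $H_-$ is bounded below independently of $\rho_0$. With norms taken in a fixed metric on $M$, we get
$$Q(w)\ge c\Big(\sum_i\|w\|^2_{H^1(\Sigma_i)}+\int_{M\setminus\bigcup\Sigma_i}|dw|^2\Big)-C\rho_0\int_Mw^2 .$$
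Since $M$ is connected, the bracket controls $\int_Mw^2$. Taking $\rho_0$ small proves (5.2).

**Step 3: conclusion.** The subspace
$$\mathcal Z=\Big\{w:\int_{\Sigma_i}w=0\ \text{for all }i\Big\}$$
has codimension $m$. Since $u_i=x_1$ on $\Sigma_i$, each element of $\mathcal Z$ is the sum of an element of $\operatorname{span}\{u_i\}$ and a function satisfying the constraints in (5.2). By (5.1), $E\ge1$ on $\mathcal Z\setminus\{0\}$. Lemma 2.2 gives $\lambda_k\ge1$ for every faithful pair.

Each $u_i$ changes sign, and $E\equiv1$ on the $2m$-dimensional span of the functions $u_i^\pm$. Lemma 2.1 gives $\lambda_{2k-2}\le1$. Hence $\lambda_k=\dots=\lambda_{2k-2}=1$.

The eigenfunction $u=u_1+\dots+u_m$ has at least $2k-2$ nodal domains, and by Theorem 1.2 it has exactly that many. For $k\ge3$, the same theorem excludes $\lambda_{k-1}=1$. For $k=2$ we have $\lambda_1=0$. ∎

## 6. Application: periodic metrics and domain monotonicity

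Both phenomena below are impossible for smooth Riemannian metrics.

**Theorem 6.1.** *Let $n\ge3$.*

1. *There is a smooth $\mathbb Z^n$-periodic reversible Finsler metric on $\mathbb R^n$ for which, with the canonical measure, the compactly supported solutions of $-\Delta u=u$ contain an infinite-dimensional vector space.*
2. *Let $F$ and $u$ be given by Theorem 1.1 with $k=2$. Every smooth domain $\Omega\supset\operatorname{supp}u$ with nonempty boundary has second Dirichlet eigenvalue equal to $1$, where the eigenvalues are defined by the Krasnoselskii genus. In particular, this eigenvalue is not strictly monotone in the domain.*

*Proof.* For the first statement, apply Theorem 1.1 to the torus with $U$ a small ball. The lifts of $u$ have disjoint supports, so their linear combinations are solutions.

For the second, the span of $u^+$ and $u^-$ gives $\lambda_2(\Omega)\le1$. By Step 3 of Section 5.3, the odd function $w\mapsto\int_\Sigma w$ has no zero on $\{E<1\}$. Closed symmetric subsets of this set therefore have genus at most one, and $\lambda_2(\Omega)\ge1$. ∎

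## Appendix A. Proof of Proposition 4.1

### A.1. A formula for the drift

For $w\in\mathbb R^2$ put $A=1+(w\cdot e_0)^2$ and $B=1+(w\cdot e_1)^2$. Put $q=b^2/a^2$ and define
$$\mathcal K(q;A,B)=\begin{cases}(A-B)\log A+(2-A)\big(1-\frac{qB}A\big),&qB\le A,\\[3pt](A-B)\log(qB)-(2-B)\big(1-\frac A{qB}\big),&qB\ge A.\end{cases}$$

**Lemma A.1.** *For every admissible $\nu$ we have $4\Gamma(b/a)=\int\mathcal K(q;A,B)\,\nu(w)\,dw$ and $\Gamma(a/b)=\Gamma(b/a)$.*

*Proof.* Write $\phi=a\cos X+b\cos Y$. Integration by parts gives
$$g_Y=-\big\langle Dh(\nabla\phi,-\phi)\cdot(\nabla\cos Y,\cos Y)\big\rangle .$$
Insert (4.1). Put $X'=X-\vartheta_0$ and $Y'=Y-\vartheta_1$, where $\vartheta_j=\arctan(w\cdot e_j)$. Then
$$(w,1)\cdot(\nabla\phi,-\phi)=-\mathsf S,\qquad \mathsf S=a\sqrt A\cos X'+b\sqrt B\cos Y',$$
$$(w,1)\cdot(\nabla\cos Y,\cos Y)=\sqrt B\cos(Y'+2\vartheta_1).$$
The function $\mathsf S$ is even in $Y'$. Also $B\cos2\vartheta_1=2-B$ and $f''(s)=2\log|s|$. Integrating by parts in $Y'$, we find
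$$\frac{g_Y}b=\int(2-B)\,n_Y\,\nu\,dw,\qquad n_Y=2\langle\log|\mathsf S|\,\sin^2Y'\rangle .$$
Similarly $g_X/a=\int(2-A)\,n_X\,\nu\,dw$, with $n_X=2\langle\log|\mathsf S|\sin^2X'\rangle$.

For $|s|\le1$, the Fourier series of $\log|\cos X+s|$ gives
$$\langle\log|\cos X+s|\rangle=-\log2,\qquad\langle\log|\cos X+s|\cos2X\rangle=\tfrac12-s^2 .$$
If $qB\le A$, averaging first in $X'$ therefore yields
$$n_Y=\log\frac{a\sqrt A}2,\qquad n_X=\log\frac{a\sqrt A}2+\frac12\Big(\frac{qB}A-1\Big).$$
The case $qB\ge A$ is symmetric. In both cases
$$2\big[(2-B)n_Y-(2-A)n_X\big]=\mathcal K+2(A-B)\log(a/2).$$
The last term is a quadratic polynomial in $w$, so it integrates to zero against $\nu$.

Finally, the reflection exchanging $e_0$ and $e_1$ changes the sign of $h$. Hence $g_X(a,b)=-g_Y(b,a)$, which gives the symmetry of $\Gamma$. ∎

### A.2. The choice of $\nu$

Let $\mathscr F\subset C[0,1]$ be the closure of the vector space of functions $q\mapsto\int\mathcal K\nu\,dw$, with $\nu$ admissible. By Lemma A.1, it suffices to find a strictly negative element of $\mathscr F$. Its negative is then approximated by a strictly positive function coming from an admissible $\nu$.

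Put $\mathcal D(A,B)=\mathcal K(q;A,B)-\mathcal K(q;B,A)$. Concentrating $\nu$ near the $G$-orbit of a point $w$ shows that
$$\mathcal D(C_0,C_1)+\mathcal D(C_1,C_2)-\mathcal D(C_0,C_2)\in\mathscr F,\qquad C_j=1+(w\cdot e_j)^2 .\tag{A.1}$$
The derivatives of $\mathcal K$ are
$$\begin{array}{lll}qB\le A:&\partial_A\mathcal K=\log A-\frac BA+\frac{2qB}{A^2},&\partial_B\mathcal K=-\log A+q-\frac{2q}A,\\[4pt] qB\ge A:&\partial_A\mathcal K=\log(qB)+\frac2{qB}-\frac1q,&\partial_B\mathcal K=-\log(qB)+\frac AB-\frac{2A}{qB^2}.\end{array}$$
They agree on $qB=A$, so they are jointly continuous for $q\in[0,1]$ and $A,B\ge1$.

Take $w=(s,2v/\sqrt3)$ with $v>0$, and put $C=1+v^2$. Then $C_0=1+s^2$ and $C_2-C_1=-2sv$, while $C_1,C_2\to C$ as $s\to0$. Divide (A.1) by $C_2-C_1$ and let $s\to0$. The limit is uniform in $q$, so $\partial_B\mathcal D(C,C)-\partial_B\mathcal D(1,C)\in\mathscr F$. With $c=1/C\in(0,1)$, this function is
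$$\Phi_c(q)=\begin{cases}\log c+1-c+2q(1-c)^2,&0\le q\le c,\\[2pt]\log q+1-2c+q(1-4c+2c^2)+2c^2/q,&c\le q\le1.\end{cases}$$

We claim that $\Psi=\Phi_{4/9}-\frac18\Phi_{1/9}$ is negative on $[0,1]$.

- On $[0,\frac19]$, the function $\Psi$ is affine.
- On $[\frac19,\frac49]$, it is convex, since $\Psi''=(q-\frac4{81})/(8q^3)$.
- On $[\frac49,1]$, we have $648q^2\Psi'=-295q^2+567q-254$. This polynomial is concave and is positive at $q=1$. So $\Psi'$ can change sign there only from negative to positive.

The maximum of $\Psi$ is therefore attained at one of the points $0,\frac19,\frac49,1$. The values there are
$$\Psi(0)=-0.091\ldots,\qquad\Psi(\tfrac19)=-0.045\ldots,\qquad\Psi(1)=-\tfrac4{81},$$
$$\Psi(\tfrac49)=\tfrac78\log\tfrac49+\tfrac{605}{729}-\tfrac{1591}{11664}=-0.016\ldots$$
All four are negative, which proves Proposition 4.1. ∎

## References

[1] G. Alessandrini, *On Courant's nodal domain theorem*, Forum Math. **10** (1998), 521–532.

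[2] G. Alessandrini, *Strong unique continuation for general elliptic equations in 2D*, J. Math. Anal. Appl. **386** (2012), 669–676.

[3] N. Aronszajn, *A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order*, J. Math. Pures Appl. **36** (1957), 235–249.

[4] V. Bobkov, *On Pleijel-type nodal domain bounds for the $p$-Laplacian*, arXiv:2606.31305.

[5] P. Drábek and S. B. Robinson, *On the generalization of the Courant nodal domain theorem*, J. Differential Equations **181** (2002), 58–71.

[6] N. Filonov, *Second-order elliptic equation of divergence form having a compactly supported solution*, J. Math. Sci. **106** (2001), 3078–3086.

[7] Y. Ge and Z. Shen, *Eigenvalues and eigenfunctions of metric measure manifolds*, Proc. London Math. Soc. **82** (2001), 725–746.

[8] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

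[9] S. Krymskii, A. Logunov and F. Pagano, *Eigenfunctions with double exponential rate of localization*, arXiv:2501.15354.

[10] A. Kristály, Z. Shen, L. Yuan and W. Zhao, *Nonlinear spectrums of Finsler manifolds*, arXiv:1907.01182.

[11] N. Mandache, *On a counterexample concerning unique continuation for elliptic equations in divergence form*, Math. Phys. Anal. Geom. **1** (1998), 273–292.

[12] C. Mercuri, *Unique continuation, nonexistence and bubbling for the critical $p$-Laplace equation II: the degenerate elliptic case and higher dimensions*, arXiv:2611.06694.

[13] K. Miller, *Nonunique continuation for uniformly parabolic and elliptic equations in self-adjoint divergence form with Hölder continuous coefficients*, Arch. Rational Mech. Anal. **54** (1974), 105–117.

[14] A. Pliś, *On non-uniqueness in Cauchy problem for an elliptic second order differential equation*, Bull. Acad. Polon. Sci. **11** (1963), 95–100.

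[15] K. Uhlenbeck, *Generic properties of eigenfunctions*, Amer. J. Math. **98** (1976), 1059–1078.
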